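\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dt}{\partial_t}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Nizhnik equation]{Global well-posedness and blow-up for the Nizhnik equation}
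\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Nizhnik equation, the two-dimensional Korteweg--de Vries equation
associated with the wave operator $\dx\dy+u$. First, we represent the maximal
solution for every Schwartz datum by an explicit series, and we estimate this
series uniformly in time in terms of the scaling-critical $L^1$-norm of the datum.
This gives global well-posedness for data that are small in $L^1(\R^2)$.

Second, we treat large data. Every nonnegative datum $a(x)b(y)$, of any size, and
every small $L^1$-perturbation of it, gives a solution that exists for all
positive times and converges to an explicit self-similar profile. The proof rests
on a positivity property of Pfaffians built from the Airy flow. In the opposite
direction, solutions blow up in finite time whenever an explicit conserved
quantity lies below a sharp threshold.
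\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem for the Nizhnik equation:
\begin{equation}\label{N}
\left\{
\begin{aligned}
&\dt u+\dx^3u+\dy^3u+3\dx(uv)+3\dy(uw)=0,\\
&u|_{t=0}=u_0,
\end{aligned}
\right.
\end{equation}
where $u:\R\times\R^2\to\R$, and the solutions of $\dy v=\dx u$ and
$\dx w=\dy u$ are normalized by
\begin{equation}\label{vw}
v(t,x,y)=-\int_y^\infty \dx u(t,x,r)\,dr,\qquad
w(t,x,y)=-\int_x^\infty \dy u(t,s,y)\,ds .
\end{equation}
The equation was introduced in 1980 by Nizhnik \cite{Niz1} as an integrable
extension of the Korteweg--de Vries equation in which $x$ and $y$ play the same
role. Its Lax operator is $\dx\dy+u$. Replacing $(x,y)$ by $(z,\bar z)$ leads to
the Novikov--Veselov equation \cite{VN}, and \eqref{N} is also called the
hyperbolic Nizhnik--Novikov--Veselov equation.

It is convenient to express the three unknowns through one potential. We set
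\[
\I f(x,y):=\int_x^\infty\!\!\int_y^\infty f(s,r)\,dr\,ds .
\]
If $W=\frac12\I u$, then $u=2W_{xy}$, $v=2W_{xx}$, and $w=2W_{yy}$. Equation
\eqref{N} is invariant under
\[
u_\lambda(t,x,y)=\lambda^2u(\lambda^3t,\lambda x,\lambda y),\qquad\lambda>0.
\]
The critical Lebesgue space for the data is therefore $L^1(\R^2)$. We measure
solutions on a time interval $J$ in the scale-invariant norm
\[
\|u\|_{Z(J)}:=\sup_{t\in J}\Big(\|\I u(t)\|_{L^\infty}+|t|^{2/3}\|u(t)\|_{L^\infty}\Big).
\]
The problem is not directly accessible to perturbation theory. The linear group
$S(t)=e^{-t(\dx^3+\dy^3)}$ is unbounded on $L^1$, the function $v$ does not decay
as $y\to-\infty$, and the nonlinearity contains the operator $\dx^2\dy^{-1}$.

We now describe earlier work. Nizhnik \cite{Niz1,Niz2} developed inverse
scattering for $\dx\dy+u$ and showed that the scattering data evolve linearly
under \eqref{N}. See also \cite{BLMP} for the non-symmetric version of the
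equation, and \cite{Vu}, where the solution is expressed through the
time-dependent integral equations of the inverse problem. The global question is
whether the evolved data stay in the range of the scattering transform. For the
cubic analogue of \eqref{N}, this range is described by an operator norm which the
linear flow preserves, and global solvability follows \cite{Niz3}. That argument is
not available for \eqref{N}. Explicit solutions have been obtained by Moutard
transformations: they are Pfaffians \cite{AN,Ohta}, and a single transformation
solves the Cauchy problem for a special family of data \cite{YYY}.

Much more is known for the elliptic Novikov--Veselov equation at zero energy. Its
local theory is developed in \cite{Ang,AG,CCR}. Solutions are global when the
associated Schr\"odinger operator is nonnegative \cite{Perry,MP,NPT}, and explicit
solutions blow up \cite{TT}. These global results rely on the positivity of an
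elliptic operator, which has no counterpart for $\dx\dy+u$. For \eqref{N}, we are
not aware of an earlier theorem giving global existence on an open set of data,
long-time asymptotics, or a blow-up criterion for general data.

Our aim is to prove results of all three kinds. They are stated in terms of two
series. For $u\in L^1(\R^2)$, the \emph{scattering transform} $\Gamma[u]\in L^1(\R^2)$
is defined by requiring that, for all bounded $F$,
\begin{equation}\label{Gamma}
\int_{\R^2}F\,\Gamma[u]
=\frac12\sum_{n\ge1}\int_{\substack{x_1<\dots<x_n\\ y_1>\dots>y_n}}
F(x_1,y_n)\prod_{j=1}^nu(x_j,y_j)\,d\vec x\,d\vec y .
\end{equation}
We write $c(u):=\int_{\R^2}\Gamma[u]$. The \emph{tau function} of $g\in L^1(\R^2)$ is
the sum of all minors of $g$ over a quadrant:
\begin{equation}\label{tau}
\tau[g](x,y):=1+\sum_{n\ge1}\int_{\substack{x<x_1<\dots<x_n\\ y<y_1<\dots<y_n}}
\det[g(x_i,y_j)]_{i,j=1}^n\,d\vec x\,d\vec y .
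\end{equation}
Throughout, $\Sc$ denotes the space of real Schwartz functions on $\R^2$.

\begin{theorem}\label{T1}
Let $u_0\in\Sc$ and $\tau(t):=\tau[S(t)\Gamma[u_0]]$. The set
$\{t:\inf_{\R^2}\tau(t)>0\}$ is open and contains $0$. Let $(T_-,T_+)$ be its
connected component containing $0$. Then the following hold.\\
\textup{(i)} The function
\begin{equation}\label{formula}
u(t)=2\dx\dy\log\tau(t)
\end{equation}
belongs to $C^1((T_-,T_+);\Sc)$ and solves \eqref{N}. Every solution in
$C^1(J;\Sc)$, on an interval $J\ni0$, is a restriction of $u$.\\
\textup{(ii)} If $T_\pm$ is finite, then $\inf_{\R^2}\I u(t)\to-\infty$, and hence
$\|u(t)\|_{L^1}\to\infty$, as $t\to T_\pm$.\\
\textup{(iii)} We have $\Gamma[u(t)]=S(t)\Gamma[u_0]$. In particular, $c(u(t))=c(u_0)$.\\
\textup{(iv)} Let $J\ni0$ be a compact subinterval of $(T_-,T_+)$. If $\wt u_0\in\Sc$
is sufficiently close to $u_0$ in $L^1$, then the corresponding solution $\wt u$
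exists on $J$, and
\begin{equation}\label{Lip}
\|u-\wt u\|_{Z(J)}\le C(u_0,J)\|u_0-\wt u_0\|_{L^1}.
\end{equation}
\end{theorem}

The linearization in (iii) is Nizhnik's, written in a different normalization.
What the formula \eqref{formula} adds is that the lifespan is decided by the sign
of one scalar function, which can be estimated for all time. To state our main
result we need a standard notion; see \cite{Karlin}.

\begin{definition}
A continuous function $g$ on $\R^2$ is \emph{totally nonnegative} if
$\det[g(x_i,y_j)]\ge0$ for all $n\ge1$, $x_1<\dots<x_n$, and $y_1<\dots<y_n$.
\end{definition}

Let $\Ai$ be the Airy function, and set
\[
\A(X):=\int_X^\infty\Ai(s)\,ds,\qquad \Lambda:=\max_{\R}\A=1.274\ldots
\]

\begin{theorem}[Global well-posedness]\label{T2}
There is $\delta>0$ with the following property. Suppose that $u_0\in\Sc$
satisfies one of the conditions\\
\textup{(a)} $\|u_0\|_{L^1}\le\delta$;\\
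\textup{(b)} $u_0(x,y)=a(x)b(y)$ for nonnegative Schwartz functions $a,b$ of any size;\\
\textup{(c)} $\Gamma[u_0]$ is totally nonnegative.\\
Then $T_+=\infty$, $\|u\|_{Z([0,\infty))}<\infty$, and, with $c=c(u_0)$ and
$\rho=(3t)^{1/3}$,
\begin{equation}\label{ss}
\lim_{t\to\infty}\ \sup_{X,Y\in\R}\bigg|\rho^2u(t,\rho X,\rho Y)
-\frac{2c\Ai(X)\Ai(Y)}{(1+c\A(X)\A(Y))^2}\bigg|=0 .
\end{equation}
These conclusions hold for all Schwartz data in an $L^1$-neighborhood of $u_0$, and
\eqref{Lip} holds with $J=[0,\infty)$. In case \textup{(a)}, we also have
$T_-=-\infty$ and $\|u\|_{Z(\R)}\lesssim\|u_0\|_{L^1}$.
\end{theorem}

Some condition on the data is necessary, as our last result shows.

\begin{theorem}[Blow-up]\label{T3}
If $u_0\in\Sc$ and $c(u_0)<-\Lambda^{-2}$, then $T_+<\infty$. The constant is sharp:
for every $c>-\Lambda^{-2}$ there is $u_0\in\Sc$ with $c(u_0)=c$ and $T_+=\infty$.
\end{theorem}

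For a product datum with integral $m$, \eqref{Gamma} gives
$c(u_0)=\frac12\sum_{n\ge1}m^n/(n!)^2$. Consider the Gaussians
$u_0=\frac m\pi e^{-x^2-y^2}$. By Theorem~\ref{T2}, the solution exists for all
$t\ge0$ for every $m\ge-\delta$. For $m=-4$ we have
\[
c(u_0)=\tfrac12(J_0(4)-1)=-0.698\ldots<-0.615\ldots=-\Lambda^{-2},
\]
where $J_0$ is the Bessel function, and the solution blows up. Rescaling this
example shows that smallness in $H^s(\R^2)$, $s\ge0$, does not imply global existence.

\subsection{Overview of the proofs}

When $g$ has finite rank, $\tau[g]$ is one of the Pfaffians of \cite{AN,Ohta}. In that
case, a finite-dimensional computation shows that \eqref{formula} solves \eqref{N}
and that its scattering transform is $g$. Density and analyticity then give
\[
\tau[\Gamma[u]]=e^{\frac12\I u}\qquad\text{for every }u\in L^1(\R^2).
\]
This is the content of Section~\ref{S3}. Multiple-integral series of the type
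\eqref{tau} are known in the algebraic theory of the two-component BKP hierarchy
\cite{HLO,OST}.

The obvious bound $|\tau[S(t)g]|\le\exp\|S(t)g\|_{L^1}$ is of no use for large times.
In Section~\ref{S4}, we transfer the Airy flow from $g$ to the ordered integrals in
\eqref{tau}. By de Bruijn's formula \cite{dB}, the resulting kernels $K_n$ are
Pfaffians. All of them are then controlled by one bilinear estimate for the Airy
flow, which holds on $L^1\times L^1$ uniformly in time. This suffices for small data
and for Theorem~\ref{T1}, which is proved in Section~\ref{S5}.

For large data, the key fact is that $K_n(z_1,\dots,z_n)\ge0$ whenever $t>0$ and
$z_1<\dots<z_n$, even though the Airy function oscillates. For $n=1$ this is the
classical inequality $\A\ge0$. In Section~\ref{S6}, we approximate the Airy group by
powers of a Cayley transform. The approximate kernels turn out to be integrals of
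nonnegative functions. The underlying identity belongs to the family of Pfaffian
formulas for characteristic polynomials in symplectic random matrix ensembles
\cite{BS}, and $K_2$ is, up to normalization, an entry of the symplectic edge kernel
\cite{TW}. We prove what we need directly. It follows that $\tau\ge1$ for totally
nonnegative scattering data. Total positivity plays a comparable role in the
regularity of KP line solitons \cite{KW}. Theorems~\ref{T2} and \ref{T3} are proved
in Section~\ref{S7}.

Two remarks delimit the scope of the results.

\begin{remark}
In \cite{Niz1}, the $x$-terms and the $y$-terms of \eqref{N} carry arbitrary real
coefficients. Proposition~\ref{Pflow} treats the two flows separately, and
Lemma~\ref{Lker} covers both directions of time. Hence Theorem~\ref{T1}(i)--(iii) and
global existence for small $L^1$-norm hold for all coefficients, with the obvious
change in $S(t)$. This includes the equation of \cite{BLMP}. After reflecting the
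variables, it also includes the normalizations of $v$ or $w$ at $-\infty$.
\end{remark}

\begin{remark}
By \eqref{Lip}, the solution map extends continuously to small data that are merely
integrable. We do not claim that the limits satisfy \eqref{N} as distributions. Also,
Theorems~\ref{T2} and \ref{T3} do not cover all large data. For the others, we have
only the criterion in Theorem~\ref{T1}.
\end{remark}

\section{Preliminaries}\label{S2}

\subsection{Notation}

The notation $A\lesssim B$ means that $A\le CB$ for a constant $C$. The topology of
$\Sc$ is generated by the norms
\[
\|f\|_{(k)}:=\sum_{|\gamma|\le k}\big\|(1+x^2+y^2)^{k/2}\partial^\gamma f\big\|_{L^1},
\qquad k\ge0 .
\]
A function $g=\sum_{j=1}^N\varphi_j(x)\psi_j(y)$ with $\varphi_j,\psi_j\in\Sc(\R)$ is
said to have \emph{finite rank}. Such functions are dense in $\Sc$. A map between Banach
spaces is \emph{entire} if it is given by a power series with infinite radius of
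convergence. Entire maps are smooth, and Lipschitz on bounded sets.

Let $E(t)=e^{-t\dx^3}$ be the Airy group on $\R$, so that $S(t)=E(t)\otimes E(t)$. Its
symbol is $e^{it\xi^3}$. Its convolution kernel is
\[
G_t(x)=(3t)^{-1/3}\Ai\big((3t)^{-1/3}x\big),\qquad G_{-t}(x)=G_t(-x),\qquad t>0 .
\]
The function $\Ai$ decays rapidly at $+\infty$. With $\zeta(r)=\frac23r^{3/2}$, we have
for $r\ge1$ (see \cite[\S9.7, \S9.10]{DLMF})
\begin{equation}\label{airy}
\begin{aligned}
\Ai(-r)&=\pi^{-1/2}r^{-1/4}\cos(\zeta(r)-\tfrac\pi4)+O(r^{-7/4}),\\
\A(-r)&=1+\pi^{-1/2}r^{-3/4}\sin(\zeta(r)-\tfrac\pi4)+O(r^{-9/4}).
\end{aligned}
\end{equation}

\subsection{Ordered integrals}

For $x\in[-\infty,\infty)$ and $f_1,\dots,f_n\in L^1(\R)$, define
\[
P_x(f_1,\dots,f_n):=\int_{x<s_1<\dots<s_n}\det[f_j(s_i)]\,d\vec s ,
\]
with the value $1$ when $n=0$. This form is alternating, and it is bounded by
$\prod_j\|f_j\|_{L^1}$. For continuous $f_j$, expansion along the first row gives
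\begin{equation}\label{dP}
\dx P_x(f_1,\dots,f_n)=\sum_{j=1}^n(-1)^jf_j(x)\,P_x(f_1,\dots,f_{j-1},f_{j+1},\dots,f_n).
\end{equation}
We recall two formulas of de Bruijn \cite{dB}.

\begin{lemma}\label{LdB}
\textup{(i)} If $n$ is even, then $P_x(f_1,\dots,f_n)=\Pf[P_x(f_i,f_j)]_{i,j=1}^n$. If
$n$ is odd, the same holds after bordering the matrix skew-symmetrically with the
last column $(P_x(f_i))_{i=1}^n$.\\
\textup{(ii)} If $f_i,h_i\in L^2(0,\infty)$ for $1\le i\le2l$, then
\[
\int_{(0,\infty)^l}\det\big[f_i(\lambda_1),h_i(\lambda_1),\dots,f_i(\lambda_l),h_i(\lambda_l)\big]_{i=1}^{2l}\,d\vec\lambda
=l!\,\Pf\bigg[\int_0^\infty(f_ih_j-f_jh_i)\bigg]_{i,j=1}^{2l}.
\]
\end{lemma}

For $g=\sum_{j=1}^N\varphi_j\otimes\psi_j$, the Cauchy--Binet formula turns the $n$-th
term $\tau_n[g]$ of \eqref{tau} into
\begin{equation}\label{CB}
\tau_n[g](x,y)=\frac1{n!}\sum_{j_1,\dots,j_n=1}^N
P_x(\varphi_{j_1},\dots,\varphi_{j_n})\,P_y(\psi_{j_1},\dots,\psi_{j_n}).
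\end{equation}

\section{The tau function and the scattering transform}\label{S3}

\subsection{Mapping properties}

\begin{lemma}\label{Lmap}
We have $\tau[g]=1+\I h[g]$ for a map $h$ with $h[g]=g+O(\|g\|_{L^1}^2)$ near $0$ in
$L^1$. Both $h$ and $\Gamma$ are entire with respect to each norm $\|\cdot\|_{(k)}$,
$k\ge0$. In particular, they are entire on $L^1$ and map $\Sc$ smoothly into $\Sc$.
\end{lemma}

\begin{proof}
Write $p_j=(x_j,y_j)$. Let $\kappa$ be a measurable function on $(\R^2)^n$ with
$|\kappa|\le1$ which is invariant under simultaneous translations of the $p_j$. Let
$\Pi_\kappa(f_1,\dots,f_n)$ be the image of the measure
$\kappa(\vec p\,)\prod_jf_j(p_j)\,d\vec p$ under the map
\[
\vec p\mapsto p_*=(\min_jx_j,\ \min_jy_j).
\]
This map is piecewise a coordinate projection, so the image is an $L^1$ function of
norm at most $\prod_j\|f_j\|_{L^1}$. Since $\Pi_\kappa$ commutes with translations, it
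obeys the Leibniz rule. Also $1+|p_*|^2\le\prod_j(1+|p_j|^2)$. Therefore
\[
\|\Pi_\kappa(f_1,\dots,f_n)\|_{(k)}\le C_k\,n^k\prod_{j=1}^n\|f_j\|_{(k)},
\]
and any series $\sum_{n\ge1}\frac1{n!}\Pi_{\kappa_n}(f,\dots,f)$ is entire for
$\|\cdot\|_{(k)}$. By symmetrizing \eqref{tau}, we see that $h$ is such a series, with
$\kappa_n=\prod_{i<j}\sgn(x_j-x_i)\sgn(y_j-y_i)$. Likewise, $2\Gamma$ is such a series,
with $\kappa_n$ the indicator function of the set where $(x_j-x_i)(y_j-y_i)<0$ for all
$i<j$.
\end{proof}

By Lemma~\ref{Lmap}, the set
\[
\Oo:=\{g\in\Sc:\ \inf_{\R^2}\tau[g]>0\}
\]
is open. For $g\in\Oo$ and $\tau=\tau[g]$, we define
\begin{equation}\label{Udef}
\U[g]:=2\dx\dy\log\tau=2\frac{\tau_{xy}}{\tau}-2\frac{\tau_x\tau_y}{\tau^2}.
\end{equation}
Here $\tau_{xy}=h[g]\in\Sc$, all derivatives of $\tau$ are bounded, and
\[
\tau_x\tau_y=\int_y^\infty h[g](x,r)\,dr\int_x^\infty h[g](s,y)\,ds\in\Sc .
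\]
Thus $\U:\Oo\to\Sc$ is continuous and maps $C^1$ curves to $C^1$ curves. Since
$\tau\to1$ as $x\to+\infty$ or $y\to+\infty$, we have
\begin{equation}\label{logtau}
\log\tau[g]=\tfrac12\I\,\U[g].
\end{equation}
Finally, $\I f_1\cdots\I f_n=\I\,\Pi_1(f_1,\dots,f_n)$. Expanding $\log(1+\I h[g])$ in a
power series, we see that $\U$ extends to an analytic map from a neighborhood of $0$ in
$L^1$ into $L^1$. The extension satisfies \eqref{logtau} and $D\U[0]=2\,\mathrm{Id}$.

\subsection{Finite rank}

Let $g=\sum_{j=1}^N\varphi_j\otimes\psi_j$. Define the column vectors $\Phi(x),\Psi(y)$
and the skew-symmetric matrices $A(x),B(y)$ by
\[
\Phi_j=P_x(\varphi_j),\qquad \Psi_j=P_y(\psi_j),\qquad
A_{jk}=P_x(\varphi_j,\varphi_k),\qquad B_{jk}=P_y(\psi_j,\psi_k),
\]
and set
\[
\theta=\begin{pmatrix}\Phi\\ \Psi\end{pmatrix},\qquad
M=\begin{pmatrix}A&I+\Phi\Psi^T\\ -I-\Psi\Phi^T&-B\end{pmatrix}.
\]

\begin{lemma}\label{Lpf}
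We have $\tau[g]^2=\det M$.
\end{lemma}

\begin{proof}
In the exterior algebra generated by $e_1,f_1,\dots,e_N,f_N$, let
\[
\alpha=\sum_{j<k}A_{jk}e_je_k,\qquad \beta=\sum_{j<k}B_{jk}f_jf_k,\qquad
\phi=\sum_j\Phi_je_j,\qquad \chi=\sum_j\Psi_jf_j .
\]
Up to a sign, $\Pf M$ is the coefficient of $e_1f_1\cdots e_Nf_N$ in
\[
\exp\Big(\sum_je_jf_j+\alpha-\beta+\phi\chi\Big)
=\prod_j(1+e_jf_j)\cdot e^\alpha e^{-\beta}(1+\phi\chi).
\]
For $J\subset\{1,\dots,N\}$, let $e_J,f_J$ be the ordered products, and let
$\varphi_J,\psi_J$ be the ordered tuples. By Lemma~\ref{LdB}(i), the coefficient of
$e_Jf_J$ in $e^\alpha e^{-\beta}(1+\phi\chi)$ is
$(-1)^{\lfloor|J|/2\rfloor}P_x(\varphi_J)P_y(\psi_J)$. On the other hand,
$e_Jf_J=(-1)^{\lfloor|J|/2\rfloor}\prod_{j\in J}e_jf_j$. Hence
$\pm\Pf M=\sum_JP_x(\varphi_J)P_y(\psi_J)$, which is $\tau[g]$ by \eqref{CB}.
\end{proof}

Now assume also that $g\in\Oo$, and let $W=\log\tau[g]=\frac12\log\det M$. Write
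$p\wedge q=pq^T-qp^T$, $\theta_k=\dx^k\theta$, and $\theta_y=\dy\theta$. By \eqref{dP},
\begin{equation}\label{Mxy}
\dx M=\theta_1\wedge\theta,\qquad \dy M=\theta\wedge\theta_y,\qquad \dx\dy\theta=0 .
\end{equation}
The form $\langle p,q\rangle=p^TM^{-1}q$ is skew-symmetric. If $\partial$ is a derivative
with $\partial M=p\wedge q$, then
\begin{equation}\label{rule}
\partial W=\langle q,p\rangle,\qquad
\partial\langle r,s\rangle=\langle\partial r,s\rangle+\langle r,\partial s\rangle
-\langle r,p\rangle\langle q,s\rangle+\langle r,q\rangle\langle p,s\rangle .
\end{equation}
We abbreviate $[jk]=\langle\theta_j,\theta_k\rangle$ and
$[yk]=\langle\theta_y,\theta_k\rangle$. From \eqref{Mxy} and \eqref{rule},
\begin{equation}\label{first}
W_x=[01],\qquad W_y=[y0],\qquad \dy[0k]=[yk]-W_y[0k]\quad(k\ge1).
\end{equation}

\subsection{The flow and the inversion formula}

\begin{proposition}\label{Pflow}
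Let $g\in\Oo$ and $u=\U[g]$, and define $v,w$ by \eqref{vw}. Then
\[
D\U[g](\dx^3g)=\dx^3u+3\dx(uv),\qquad D\U[g](\dy^3g)=\dy^3u+3\dy(uw).
\]
\end{proposition}

\begin{proof}
By symmetry and density, it suffices to prove the first identity for $g$ of finite rank.
Let the $\varphi_j$ evolve by $\dt\varphi_j=-\dx^3\varphi_j$, with the $\psi_j$ fixed. Then
$\dt\theta=-\theta_3$, and
\[
\dt M=-\theta_3\wedge\theta+2\theta_2\wedge\theta_1 .
\]
Indeed, both sides vanish at $x=+\infty$, and both have $x$-derivative
$-\theta_4\wedge\theta+\theta_3\wedge\theta_1$. Using \eqref{rule}, we find
\[
W_t=-[03]+2[12],\qquad W_{xx}=[02]-[01]^2,\qquad
W_{xxx}=[12]+[03]-3[01][02]+2[01]^3 .
\]
Since $[01]=W_x$ and $[02]=W_{xx}+W_x^2$, it follows that
\begin{equation}\label{Wt}
W_t+W_{xxx}=3[12]-3W_xW_{xx}-W_x^3 .
\end{equation}
By \eqref{rule} and \eqref{first},
\begin{align*}
\dy[12]&=[01][y2]-[y1][02]=[01]\,\dy[02]-[02]\,\dy[01]\\
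&=W_xW_{xxy}+W_x^2W_{xy}-W_{xx}W_{xy}.
\end{align*}
Differentiating \eqref{Wt} in $y$ therefore gives
\[
W_{ty}+W_{xxxy}+6W_{xx}W_{xy}=0 .
\]
By \eqref{logtau}, $u=2W_{xy}$ and $v=2W_{xx}$. Applying $2\dx$, we obtain
$\dt u+\dx^3u+3\dx(uv)=0$, which is the claim.
\end{proof}

\begin{proposition}\label{Pinv}
The map $\Gamma:\Sc\to\Oo$ is a bijection with inverse $\U$. Moreover,
\begin{equation}\label{inv}
\tau[\Gamma[u]]=e^{\frac12\I u}\qquad\text{for all }u\in L^1(\R^2).
\end{equation}
\end{proposition}

\begin{proof}
We first show that $\Gamma[\U[g]]=g$ for $g\in\Oo$. By density, we may assume that $g$ has
finite rank. Let $u=\U[g]$ and $\Theta=M^{-1}\theta$. By \eqref{Mxy} and \eqref{first},
\[
\Theta_x=M^{-1}\theta_1-W_x\Theta,\qquad \Theta_y=M^{-1}\theta_y-W_y\Theta,\qquad
\dy(M^{-1}\theta_1)=W_xM^{-1}\theta_y-[y1]\Theta .
\]
Since $[y1]=W_{xy}+W_xW_y$, these identities combine to give
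\begin{equation}\label{wave}
\Theta_{xy}+u\Theta=0 .
\end{equation}

The functions $M$ and $\theta$ extend continuously to $[-\infty,\infty]^2$, and $\det M$ is
bounded below by Lemma~\ref{Lpf}. Hence $\Theta=(\Theta^1,\Theta^2)$ extends continuously as
well. Solving $M\Theta=\theta$, we find that $\Theta=(0,\Phi)$ at $y=+\infty$ and
$\Theta=(-\Psi,0)$ at $x=+\infty$. Next, $\theta^T\Theta=0$, so the first block row of
$M\Theta=\theta$ reads
\[
\Theta^2+(A-\Phi\Phi^T)\Theta^1=\Phi,\qquad\text{where}\qquad
A_{jk}-\Phi_j\Phi_k=-2\int_x^\infty\Phi_j\varphi_k .
\]
Let $H_{jk}=\int_\R\Phi_j\varphi_k$ and $\Xi=\Theta^2-2H\Theta^1$. Then $\Xi$ solves
\eqref{wave}, and
\[
\Xi(-\infty,y)=\Phi(-\infty),\qquad \Xi(x,+\infty)=\Phi(x),\qquad \Xi(+\infty,y)=2H\Psi(y).
\]
Integrating \eqref{wave} and using the first two of these values, we obtain
\[
\Xi(x,y)=\Phi(x)+\int_{-\infty}^x\int_y^\infty(u\,\Xi)(s,r)\,dr\,ds .
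\]
We iterate this equation. The remainder after $n$ steps is at most
$\|\Xi\|_{L^\infty}\|u\|_{L^1}^n/n!$. Setting $x=+\infty$ and comparing with \eqref{Gamma},
we get
\[
2\int_\R\int_y^\infty\Phi_j(s)\,\Gamma[u](s,r)\,dr\,ds=\Xi_j(+\infty,y)
=2\int_\R\int_y^\infty\Phi_j(s)\,g(s,r)\,dr\,ds .
\]
We may add to $g$ a term $\varphi\otimes0$ with $\varphi\in\Sc(\R)$ arbitrary. Hence $\Phi_j$
can be replaced by any Schwartz function, and $\Gamma[u]=g$.

By continuity, $\Gamma[\U[g]]=g$ for all small $g\in L^1$. By the inverse function theorem,
every small $u\in L^1$ equals $\U[g]$ for some small $g$. For such $u$, \eqref{inv} follows
from \eqref{logtau}. For general $u\in L^1$, replace $u$ by $\lambda u$. At each point
$(x,y)$, both sides of \eqref{inv} are real analytic in $\lambda\in\R$, and they agree for
small $\lambda$. This proves \eqref{inv}. In turn, \eqref{inv} shows that $\Gamma[u]\in\Oo$
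and $\U[\Gamma[u]]=u$ for all $u\in\Sc$.
\end{proof}

\section{Multilinear estimates}\label{S4}

\subsection{The bilinear bound}

\begin{lemma}\label{Lker}
For $t\ne0$ and $x\in\R$, there are functions $K_1=K_1^{t,x}$ on $\R$ and $K_2=K_2^{t,x}$ on
$\R^2$, bounded by an absolute constant, such that for all $f_1,f_2\in\Sc(\R)$,
\[
P_x(E(t)f_1)=\int K_1f_1,\qquad
P_x(E(t)f_1,E(t)f_2)=\iint K_2(z_1,z_2)f_1(z_1)f_2(z_2)\,dz_1dz_2 .
\]
If $t>0$ and $X_j=(x-z_j)/(3t)^{1/3}$, then
\begin{equation}\label{K12}
K_1(z_1)=\A(X_1),\qquad K_2(z_1,z_2)=\B(X_1,X_2)-\B(X_2,X_1),
\end{equation}
where $\B(X_1,X_2):=\int_0^\infty\Ai(X_1+s)\A(X_2+s)\,ds$ is continuous.
\end{lemma}

\begin{proof}
Let $F_j=E(t)f_j$.

\smallskip\noindent
\textbf{Case 1:} $t>0$. We have
$P_x(F_1,F_2)=\int_x^\infty\big(F_1(s)P_s(F_2)-F_2(s)P_s(F_1)\big)\,ds$. Formula \eqref{K12}
follows by Fubini's theorem, because $\int_x^\infty|G_t(s-z)|\,ds$ grows at most polynomially
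in $z$. It remains to bound $\B$. Since
\[
\B(X_1,X_2)+\B(X_2,X_1)=\A(X_1)\A(X_2),
\]
we may assume that $d:=X_1-X_2>0$. Then
\[
\B(X_1,X_2)=\int_{X_1}^\infty\Ai(s)\A(s-d)\,ds .
\]
The region $s>-1$ contributes $O(1)$. In the region $s=-r\le-1$, we insert \eqref{airy}. The
constant term of $\A$ contributes $O(1)$ because $\A$ is bounded, and the error terms are
absolutely integrable, uniformly in $d$. We are left with
\[
\int_1^Rr^{-1/4}(r+d)^{-3/4}\Big[\sin\big(\phi_+(r)-\tfrac\pi2\big)+\sin\phi_-(r)\Big]dr,
\qquad \phi_\pm(r)=\zeta(r+d)\pm\zeta(r),
\]
which must be bounded uniformly in $R\ge1$ and $d>0$.

The function $r^{-1/4}(r+d)^{-3/4}/\phi_+'(r)$ is positive, decreasing, and at most $1$. By the
second mean value theorem, the term with $\phi_+$ is bounded. For the term with $\phi_-$, the
region $r\le d$ contributes at most $d^{-3/4}\int_0^dr^{-1/4}\,dr=\frac43$. For $r\ge d$, we write
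\[
r^{-1/4}(r+d)^{-3/4}\sin\phi_-
=\tfrac23\sigma^{-1/2}(1+\sigma+\sigma^2)\,\frac{d}{dr}\int_0^{\phi_-(r)}\frac{\sin s}{s}\,ds,
\qquad\sigma=\Big(\frac r{r+d}\Big)^{1/2}.
\]
Here $\sigma$ is monotone in $r$ with values in $[2^{-1/2},1]$. The prefactor is therefore
bounded and has bounded variation, uniformly in $d$. As the sine integral is bounded,
integration by parts completes this case.

\smallskip\noindent
\textbf{Case 2:} $t<0$. Let $\check f(s)=f(-s)$. Then $\check F_j=E(-t)\check f_j$, so Case 1
applies to $\check F_j$. The quantities $\int F_j$ and
\[
P_{-\infty}(F_1,F_2)=\iint\sgn(s_2-s_1)F_1(s_1)F_2(s_2)\,ds_1ds_2
\]
do not depend on $t$. For the latter, note that $\partial_{s_1}^3+\partial_{s_2}^3$ is divisible
by $\partial_{s_1}+\partial_{s_2}$, which annihilates $\sgn(s_2-s_1)$. Splitting the integrals at
$x$, we obtain $P_x(F_j)=\int f_j-P_{-x}(\check F_j)$ and
\[
P_x(F_1,F_2)=P_{-\infty}(f_1,f_2)+P_{-x}(\check F_1,\check F_2)
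-P_{-x}(\check F_1)P_x(F_2)+P_x(F_1)P_{-x}(\check F_2).
\]
Every term on the right has a uniformly bounded kernel.
\end{proof}

\subsection{Bounds for the tau function}

Let $K_0=1$. For $n\ge3$, let $K_n^{t,x}(z_1,\dots,z_n)$ be the Pfaffian of $[K_2(z_i,z_j)]$,
bordered by the column $(K_1(z_i))$ when $n$ is odd. Set $K_n^{(0)}=K_n$ and
\begin{equation}\label{Kprime}
K_n^{(1)}(\vec z\,):=\sum_{j=1}^n(-1)^jG_t(x-z_j)\,K_{n-1}(z_1,\dots,z_{j-1},z_{j+1},\dots,z_n).
\end{equation}
By Lemma~\ref{LdB}(i) and \eqref{dP}, for $\mu\in\{0,1\}$,
\begin{equation}\label{Kn}
\dx^\mu P_x(E(t)f_1,\dots,E(t)f_n)=\int_{\R^n}K_n^{(\mu)}(\vec z\,)\prod_{j=1}^nf_j(z_j)\,d\vec z .
\end{equation}
Hadamard's inequality, Lemma~\ref{Lker}, and the bound $|G_t|\lesssim|t|^{-1/3}$ give
\begin{equation}\label{Had}
|K_n^{(\mu)}|\le|t|^{-\mu/3}C^nn^{n/4}.
\end{equation}
Combining \eqref{CB} with \eqref{Kn}, we find for $\mu,\nu\in\{0,1\}$ that
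\begin{equation}\label{rep}
\dx^\mu\dy^\nu\tau_n[S(t)g](x,y)=\frac1{n!}\int_{\R^{2n}}
K_n^{t,x,(\mu)}(\vec z\,)\,K_n^{t,y,(\nu)}(\vec z\,')\prod_{j=1}^ng(z_j,z_j')\,d\vec z\,d\vec z\,' .
\end{equation}
This holds first for $g$ of finite rank, and then for all $g\in\Sc$ by density.

\begin{proposition}\label{Pbd}
Let $g,\wt g\in\Sc$ have $L^1$-norms at most $R$. Then, for all $t\in\R$ and $\mu,\nu\in\{0,1\}$,
\[
|t|^{(\mu+\nu)/3}\big\|\dx^\mu\dy^\nu\big(\tau[S(t)g]-\tau[S(t)\wt g]\big)\big\|_{L^\infty}
\le C(R)\|g-\wt g\|_{L^1}.
\]
\end{proposition}

\begin{proof}
For $t\neq0$, \eqref{Had} and \eqref{rep} bound the left-hand side by
\[
\sum_{n\ge1}\frac{C^{2n}n^{n/2}}{n!}\,nR^{n-1}\|g-\wt g\|_{L^1},
\]
and the series converges for every $R$. The case $t=0$ follows by continuity.
\end{proof}

\begin{proposition}\label{Plim}
Let $g\in\Sc$, $c=\int g$, and $\rho=(3t)^{1/3}$ with $t>0$. Set
\[
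\mathcal T_t(X,Y):=\tau[S(t)g](\rho X,\rho Y).
\]
\textup{(i)} For $\mu,\nu\in\{0,1\}$, we have
$\partial_X^\mu\partial_Y^\nu\mathcal T_t\to\partial_X^\mu\partial_Y^\nu\big(1+c\A(X)\A(Y)\big)$
locally uniformly as $t\to\infty$.\\
\textup{(ii)} We have $|\partial_X\mathcal T_t|+|\partial_X\partial_Y\mathcal T_t|\to0$ as
$|X|\to\infty$, uniformly in $Y\in\R$ and $t\ge1$. The same holds with $X$ and $Y$ interchanged.
\end{proposition}

\begin{proof}
Fix $\vec z$ and take $x=\rho X$, so that $X_j=X-z_j/\rho\to X$. By \eqref{K12}, $K_1\to\A(X)$ and
$K_2\to0$, locally uniformly in $X$. Hence $K_n\to0$ for all $n\ge2$. Since
$\rho G_t(x-z_j)=\Ai(X_j)$, \eqref{Kprime} gives $\rho K_1^{(1)}\to-\Ai(X)$ and
$\rho K_n^{(1)}\to0$ for $n\ge2$. When $n=2$, this is because the two terms cancel in the limit.
Part (i) now follows from \eqref{Had}, \eqref{rep}, and dominated convergence.

For (ii), we use
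\[
|\rho K_n^{(1)}|\le C^nn^{n/4}\max_j\ \sup_{\rho\ge1}|\Ai(X-z_j/\rho)| .
\]
For fixed $\vec z$, the right-hand side tends to $0$ as $|X|\to\infty$. We conclude again by
dominated convergence.
\end{proof}

\section{Local well-posedness}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}\textup{(i)--(iii)}]
Let $g(t)=S(t)\Gamma[u_0]$, which is a smooth curve in $\Sc$. By Lemma~\ref{Lmap}, the function
$t\mapsto\inf\tau(t)$ is continuous. By \eqref{inv}, it is positive at $t=0$. For
$t\in(T_-,T_+)$ we have $g(t)\in\Oo$, and we set $u(t)=\U[g(t)]$. By Proposition~\ref{Pflow}, $u$
solves \eqref{N}. By Proposition~\ref{Pinv}, $u(0)=u_0$ and $\Gamma[u(t)]=g(t)$. Since $S(t)$
preserves integrals, (iii) follows. If $T_\pm$ is finite, then $\inf\tau(t)\to0$ as $t\to T_\pm$,
and (ii) follows from \eqref{logtau}.

For uniqueness, write \eqref{N} as $\dt u=\mathcal N(u)$. Differentiating (iii) at $t=0$, we obtain
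\[
D\Gamma[f]\,\mathcal N(f)=-(\dx^3+\dy^3)\Gamma[f]\qquad\text{for every }f\in\Sc .
\]
If $\wt u\in C^1(J;\Sc)$ solves \eqref{N}, then $\Gamma[\wt u(t)]$ therefore solves the linear
equation, and so it equals $g(t)$. By Proposition~\ref{Pinv}, $g(t)\in\Oo$ and $\wt u(t)=\U[g(t)]$
for all $t\in J$. Hence $J\subset(T_-,T_+)$ and $\wt u=u$ on $J$.
\end{proof}

Part (iv) is a special case of the next lemma, in which $J$ may be unbounded.

\begin{lemma}\label{Lstab}
Let $u_0\in\Sc$, and suppose that $\tau(t)\ge\eta>0$ on $\R^2$ for all $t$ in an interval $J\ni0$.
Then $\|u\|_{Z(J)}<\infty$. Moreover, there are $\eps,C>0$, depending only on $\eta$ and
$\|u_0\|_{L^1}$, such that the following holds. If $\wt u_0\in\Sc$ and
$\|u_0-\wt u_0\|_{L^1}\le\eps$, then $\wt\tau(t)\ge\eta/2$ for $t\in J$, and
\[
\|u-\wt u\|_{Z(J)}\le C\|u_0-\wt u_0\|_{L^1}.
\]
\end{lemma}

\begin{proof}
The map $\Gamma$ is Lipschitz on bounded subsets of $L^1$. Hence Proposition~\ref{Pbd} bounds
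$|t|^{(\mu+\nu)/3}\dx^\mu\dy^\nu(\tau-\wt\tau)$ by $C\|u_0-\wt u_0\|_{L^1}$. Applied with
$\wt g=0$, it also bounds $|t|^{(\mu+\nu)/3}\dx^\mu\dy^\nu\tau$. All claims now follow from
\eqref{Udef} and \eqref{logtau}.
\end{proof}

\section{Positivity of the kernels}\label{S6}

This section is devoted to the following result.

\begin{proposition}\label{Ppos}
Let $t>0$, $x\in\R$, and $n\ge1$. Then $K_n^{t,x}(z_1,\dots,z_n)\ge0$ whenever $z_1<\dots<z_n$.
\end{proposition}

Let $L_j$ be the Laguerre polynomials, and set $\ell_j(s)=(-1)^jL_j(2s)e^{-s}$ for $s>0$ and
$j\ge0$. Thus $e^s\ell_j(s)$ is a polynomial of degree $j$ with positive leading coefficient, and
\begin{equation}\label{lap}
\int_0^\infty\ell_j\ell_k=\tfrac12\delta_{jk},\qquad
\int_0^\infty e^{-ps}\ell_j(s)\,ds=\frac{\gamma(p)^j}{1+p},\qquad \gamma(p):=\frac{1-p}{1+p}.
\end{equation}
From \eqref{lap} and $\ell_j(0)=(-1)^j$, we get $(\ell_{k+1}+\ell_k)'=\ell_k-\ell_{k+1}$. By induction,
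\[
\int_s^\infty\ell_k=\ell_k(s)+2\sum_{j<k}\ell_j(s),\qquad
\ell_k'=-\ell_k-2\sum_{j<k}(-1)^{j+k}\ell_j .
\]
Consequently, $P_0(\ell_j)=1$ and, for $j<k$,
\[
P_0(\ell_j,\ell_k)=1,\qquad
\omega_{jk}:=\int_0^\infty(\ell_j\ell_k'-\ell_k\ell_j')=-(-1)^{j+k}.
\]
A skew-symmetric matrix of even order whose entries above the diagonal all equal $1$ has Pfaffian
$1$. Using Lemma~\ref{LdB}(i), we conclude that
\begin{equation}\label{ones}
P_0(\ell_{j_1},\dots,\ell_{j_n})=1\quad\text{if }j_1<\dots<j_n,\qquad
\Pf[\omega_{jk}]_{j,k\in Q}=(-1)^{l+\sum_{j\in Q}j}\quad\text{if }|Q|=2l .
\end{equation}

\begin{lemma}\label{Llag}
Let $N=n+2l$ with $l\ge1$, and let $0<z_1<\dots<z_n$. Then
\[
H_N(z_1,\dots,z_n):=\sum_{0\le j_1<\dots<j_n<N}\det[\ell_{j_i}(z_k)]_{i,k=1}^n\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
For $\vec\lambda\in(0,\infty)^l$, consider the $N\times N$ determinant
\[
D(\vec\lambda)=\det\big[\ell_j(z_1),\dots,\ell_j(z_n),\ell_j(\lambda_1),\ell_j'(\lambda_1),\dots,
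\ell_j(\lambda_l),\ell_j'(\lambda_l)\big]_{j=0}^{N-1}.
\]
Row and column operations reduce it to a confluent Vandermonde determinant. Thus, for some $C_N>0$,
\[
D=C_N\,e^{-\sum z_i-2\sum\lambda_k}\prod_{i<i'}(z_{i'}-z_i)\prod_{i,k}(\lambda_k-z_i)^2
\prod_{k<k'}(\lambda_{k'}-\lambda_k)^4\ \ge\ 0 .
\]
Now apply the Laplace expansion along the first $n$ columns. The minor with rows
$J=\{j_1<\dots<j_n\}$ comes with the sign $(-1)^{\sum_{j\in J}j+n(n-1)/2}$. By
Lemma~\ref{LdB}(ii) and \eqref{ones}, the integral in $\vec\lambda$ of the complementary minor is
\[
l!\,(-1)^{l+N(N-1)/2-\sum_{j\in J}j}.
\]
The product of the two signs is $1$, because
\[
\tfrac{n(n-1)}2+l+\tfrac{N(N-1)}2=n(n-1)+2nl+2l^2
\]
is even. Therefore $l!\,H_N=\int D(\vec\lambda)\,d\vec\lambda\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Ppos}]
The kernel $K_n$ is continuous for $t>0$. By \eqref{Kn}, it is enough to show that
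\begin{equation}\label{goal}
P_x(E(t)f_1,\dots,E(t)f_n)\ge0
\end{equation}
when the $f_j\in C_c^\infty(\R)$ are nonnegative and the support of $f_j$ lies to the left of
that of $f_{j+1}$. We call such a tuple \emph{ordered}. Below, $N>n$ and $N-n$ is even.

For $\eps>0$, let $\mathcal C_\eps=(1-\eps\dx)(1+\eps\dx)^{-1}$. We claim that
\begin{equation}\label{cay}
P_x(\mathcal C_\eps^Nf_1,\dots,\mathcal C_\eps^Nf_n)\ge0
\end{equation}
for every ordered tuple supported in $(-\infty,x)$. By scaling and translation, we may take
$\eps=1$ and $x=0$. The operator $\mathcal C_1^N$ is convolution with $(-1)^N\delta_0+q_N$, where
$q_N$ is supported in $[0,\infty)$ and has Laplace transform $\gamma(p)^N-(-1)^N$. The Laplace
transform of $q_N(s+z)$ in the two variables $s,z>0$ is
\[
\frac{\gamma(p')^N-\gamma(p)^N}{p-p'}
=2\sum_{j=0}^{N-1}\frac{\gamma(p)^{N-1-j}}{1+p}\cdot\frac{\gamma(p')^j}{1+p'} .
\]
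In view of \eqref{lap}, this shows that, for $s>0$,
\[
\mathcal C_1^Nf_k(s)=\int_0^\infty q_N(s+z)f_k(-z)\,dz
=2\sum_{j=0}^{N-1}\ell_{N-1-j}(s)\int_0^\infty\ell_j(z)f_k(-z)\,dz .
\]
By \eqref{ones}, the left-hand side of \eqref{cay} equals
\[
2^n\int_{(0,\infty)^n}\sum_{N>j_1>\dots>j_n\ge0}\det[\ell_{j_i}(z_k)]\prod_{k=1}^nf_k(-z_k)\,d\vec z .
\]
On the support of the integrand, $z_1>\dots>z_n$. After reversing the order of both the rows and
the columns, the sum becomes $H_N(z_n,\dots,z_1)$. Lemma~\ref{Llag} now gives \eqref{cay}.

Given any ordered tuple, choose $\eps=\eps(N)$ by $2N\eps^3=3t$. Then $N\eps\to\infty$, so
\eqref{cay} applies to the translates $f_k(\cdot+2N\eps)$ once $N$ is large. The operator
$f\mapsto\mathcal C_\eps^N[f(\cdot+2N\eps)]$ is the Fourier multiplier with symbol
\[
m_N(\xi)=\exp\big(2iN(\eps\xi-\arctan\eps\xi)\big),\qquad
m_N'(\xi)=\frac{3it\xi^2}{1+\eps^2\xi^2}\,m_N(\xi).
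\]
By dominated convergence, $m_N\widehat{f_k}\to e^{it\xi^3}\widehat{f_k}$ in $H^1(\R)$. Hence
$\mathcal C_\eps^N[f_k(\cdot+2N\eps)]\to E(t)f_k$ in $L^1(\R)$. Since $P_x$ is continuous on
$(L^1)^n$, \eqref{goal} follows.
\end{proof}

\section{Global well-posedness and blow-up}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $g=\Gamma[u_0]$. We first bound $\tau$ from below.

In case (a), we apply Lemma~\ref{Lstab} to the zero solution, for which $\tau\equiv1$, with $J=\R$.
This gives $\delta>0$ such that $\tau(t)\ge\frac12$ for all $t\in\R$ and
$\|u\|_{Z(\R)}\lesssim\|u_0\|_{L^1}$.

In case (c), we use that $K_n$ is antisymmetric to rewrite \eqref{rep} as
\[
\tau_n[S(t)g](x,y)=\int_{\substack{z_1<\dots<z_n\\ z_1'<\dots<z_n'}}
K_n^{t,x}(\vec z\,)\,K_n^{t,y}(\vec z\,')\,\det[g(z_i,z_j')]\,d\vec z\,d\vec z\,' .
\]
By Proposition~\ref{Ppos}, the integrand is nonnegative for $t>0$. Hence $\tau(t)\ge1$ for all $t\ge0$.

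Case (b) reduces to case (c). Let $\bar a(x)=\int_x^\infty a$ and $\bar b(y)=\int_y^\infty b$. By
\eqref{Gamma},
\[
g(x,y)=\frac12a(x)b(y)\sum_{k\ge0}\frac{\bar a(x)^k\,\bar b(y)^k}{(k!)^2}.
\]
By the Cauchy--Binet formula, $\det[g(x_i,y_j)]$ is a sum, with nonnegative coefficients, of the products
\[
\det\big[\bar a(x_i)^{k_j}\big]\det\big[\bar b(y_i)^{k_j}\big],\qquad 0\le k_1<\dots<k_n .
\]
The functions $\bar a$ and $\bar b$ are nonnegative and nonincreasing. For increasing $x_i$ and $y_i$,
each of these two generalized Vandermonde determinants therefore vanishes or has the sign
$(-1)^{n(n-1)/2}$. Thus $g$ is totally nonnegative.

In every case, $\tau$ has a positive lower bound on $[0,\infty)\times\R^2$. By Lemma~\ref{Lstab}, so
does the tau function of any Schwartz datum near $u_0$ in $L^1$. For all these data, $T_+=\infty$, the
$Z([0,\infty))$-norm is finite, and \eqref{Lip} holds.

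It remains to deduce \eqref{ss} from the lower bound on $\tau$. We have
\[
\rho^2u(t,\rho X,\rho Y)=2\,\frac{\partial_X\partial_Y\mathcal T_t}{\mathcal T_t}
-2\,\frac{\partial_X\mathcal T_t\,\partial_Y\mathcal T_t}{\mathcal T_t^2}.
\]
By Proposition~\ref{Plim}(i), the function $1+c\A(X)\A(Y)$ inherits the lower bound, and the expression
above converges locally uniformly to
\[
2\partial_X\partial_Y\log\big(1+c\A(X)\A(Y)\big)=\frac{2c\Ai(X)\Ai(Y)}{(1+c\A(X)\A(Y))^2}.
\]
By Propositions~\ref{Pbd} and \ref{Plim}(ii), the same expression tends to $0$ as $|X|+|Y|\to\infty$,
uniformly in $t\ge1$. The limiting profile also vanishes at infinity. The convergence is therefore
uniform on $\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Choose $X_*$ with $\A(X_*)=\Lambda$. By Proposition~\ref{Plim}(i),
\[
\lim_{t\to\infty}\tau(t)(\rho X_*,\rho X_*)=1+c(u_0)\Lambda^2 .
\]
If $c(u_0)<-\Lambda^{-2}$, the limit is negative, and $T_+<\infty$ by Theorem~\ref{T1}.

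Now let $c>-\Lambda^{-2}$. Take a nonnegative $\varphi\in\Sc(\R)$ with $\int\varphi=1$, and let
$g=c\,\varphi\otimes\varphi$. By \eqref{CB},
\begin{equation}\label{rank1}
\tau[S(t)g](x,y)=1+c\,P_x(E(t)\varphi)\,P_y(E(t)\varphi).
\end{equation}
By \eqref{K12} and Proposition~\ref{Ppos} with $n=1$, we have $0\le P_x(E(t)\varphi)\le\Lambda$ for
$t\ge0$. Hence $\tau[S(t)g]\ge\min(1,1+c\Lambda^2)>0$ for $t\ge0$. In particular, $g\in\Oo$. By
Proposition~\ref{Pinv}, the datum $u_0=\U[g]$ satisfies $\Gamma[u_0]=g$. Thus $c(u_0)=c$ and $T_+=\infty$.
\end{proof}

\begin{remark}
The restriction to positive times in Theorem~\ref{T2}(c) cannot be removed. For $c>0$, the function
$g=c\,\varphi\otimes\varphi$ above is totally nonnegative. By Case 2 in the proof of Lemma~\ref{Lker},
$P_x(E(t)\varphi)\to1-\Lambda$ as $t\to-\infty$ along $x=-|3t|^{1/3}X_*$. Letting $y\to-\infty$ in
\eqref{rank1}, we see that $T_->-\infty$ as soon as $c>(\Lambda-1)^{-1}$.
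\end{remark}

\end{document}
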